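\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\intM}{\int_M}
\newcommand{\dvg}{\,dv_g}
\newcommand{\dnu}{\,d\nu}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the Li--Ricciardi\\ sharp Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ricciardi showed that, on a compact Riemannian manifold $(M,g)$ without boundary of dimension $n\ge6$, every $u\in H^1(M)$ satisfies
\[
\|u\|_{L^{2^*}(M)}^2\le K^2\intM\big\{|\nabla u|^2+c(n)R_gu^2\big\}\dvg+A\|u\|_{L^{2n/(n+2)}(M)}^2 .
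\]
Here $K$ is the best Euclidean Sobolev constant, $c(n)=(n-2)/[4(n-1)]$, $R_g$ is the scalar curvature and $A=A(M,g)$. We give a short proof which works in the same way for all $n\ge3$. It consists of testing the second variation at a minimizer with $n+1$ explicit functions and completing a square. No blowup analysis, elliptic regularity or stability theorem is used.
\end{abstract}

\noindent{\sc key words:} sharp Sobolev inequality, scalar curvature, second variation, center of mass

\setcounter{section}{-1}
\section{Introduction}

Best constants in Sobolev inequalities determine the level at which compactness fails in the Yamabe problem and in other variational problems with critical growth; see Aubin~\cite{Au2}, Brezis and Nirenberg~\cite{BN}, and Lee and Parker~\cite{LP}.

Let $n\ge3$ and $2^*=2n/(n-2)$. We write $K$ for the smallest constant such that
\[
\|u\|_{L^{2^*}(\R^n)}\le K\|\nabla u\|_{L^2(\R^n)}\qquad\forall u\in C_c^\infty(\R^n).
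\]
Its value was found by Aubin~\cite{Au1} and Talenti~\cite{Ta}. A partition of unity transfers this inequality to any compact Riemannian manifold $(M,g)$, with a small loss (\cite{Au1}; see also \cite[Theorem~2.3]{LP}): for each $\eps>0$ there is $A_\eps>0$ such that
\begin{equation}\label{aubin}
\|u\|_{L^{2^*}(M)}^2\le(K^2+\eps)\|\nabla u\|_{L^2(M)}^2+A_\eps\|u\|_{L^2(M)}^2
\qquad\forall u\in H^1(M).
\end{equation}

Hebey and Vaugon~\cite{HV} proved, by blowup analysis, Aubin's conjecture that one may take $\eps=0$. Druet, Hebey and Vaugon~\cite{DHV} and Hebey~\cite{He} studied remainders weaker than the $L^2$ norm, for which the scalar curvature becomes an obstruction. Li and Ricciardi~\cite{LR} then obtained the inequality stated below, in which the scalar curvature appears with its exact coefficient. Related inequalities on manifolds with boundary and on CR manifolds are due to Tang, Xiong and Zhou~\cite{TXZ} and to Tang and Zhang~\cite{TZ}. On the round sphere, sharp inequalities under moment constraints were recently derived from quantitative stability by Frank, Jin, Wang and Xiong~\cite{FJWX}, from bubble decompositions by Zhou and Zou~\cite{ZZ}, and from second variation arguments by Wei, Yan and Ye~\cite{WYY}.

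\paragraph{Statement of the main result}
The purpose of this note is to give a simple proof of the following theorem.

\begin{Theorem}[Main Result]\label{thmmain}
On every smooth compact Riemannian manifold $(M,g)$ without boundary, of dimension $n\ge3$, there is a constant $A=A(M,g)>0$ such that
\begin{equation}\label{main}
\|u\|_{L^{2^*}(M)}^2\le K^2\intM\big\{|\nabla u|^2+c(n)R_gu^2\big\}\dvg+A\|u\|_{L^{2n/(n+2)}(M)}^2
\end{equation}
for all $u\in H^1(M)$. Here $R_g$ is the scalar curvature and $c(n)=(n-2)/[4(n-1)]$.
\end{Theorem}

For $n\ge6$ this is the main theorem of \cite{LR}. It contains the theorem of Hebey and Vaugon, which we do not use.

\begin{Remark}[Sharpness]
As observed in \cite{LR}, the optimality of \eqref{main} for $n\ge6$ is read off from Aubin's test functions \cite{Au2,LP}. Let $\xi_\lambda$ be such a function, built in conformal normal coordinates at $P\in M$, with scale $1/\lambda$ and unit $L^{2^*}$ norm. Set $\omega_\lambda=\lambda^{-4}$ if $n\ge7$ and $\omega_\lambda=\lambda^{-4}\log\lambda$ if $n=6$. As $\lambda\to\infty$,
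\begin{align*}
&\intM\big\{|\nabla\xi_\lambda|^2+c(n)R_g\xi_\lambda^2\big\}\dvg=K^{-2}-\big(\gamma|W_g(P)|^2+o(1)\big)\omega_\lambda,\\
&\intM f\xi_\lambda^2\dvg=\big(\gamma'f(P)+o(1)\big)\lambda^{-2}\qquad\forall f\in C^0(M),
\end{align*}
where $W_g$ is the Weyl tensor and $\gamma,\gamma'>0$. Also $\|\xi_\lambda\|_{L^\beta}^2$ is $o(\lambda^{-2})$ for $\beta=2n/(n+2)$ and is $o(\omega_\lambda)$ for $1\le\beta<2n/(n+2)$. Hence $K$ cannot be lowered, $R_g$ cannot be replaced by a continuous function that is smaller somewhere, and the exponent $2n/(n+2)$ cannot be lowered unless $W_g\equiv0$.
\end{Remark}

\paragraph{Outline of the proof}
Put $p=2^*$, let $q=2n/(n+2)$ be the conjugate exponent, and define for $\alpha>0$
\[
Q(u)=\intM\big\{|\nabla u|^2+c(n)R_gu^2\big\}\dvg,\qquad
\ell_\alpha=\inf_{u\in H^1(M)\setminus\{0\}}\frac{Q(u)+\alpha\|u\|_q^2}{\|u\|_p^2}.
\]
We must show that $\ell_\alpha\ge K^{-2}$ for some $\alpha$. If $\alpha$ is large and $\ell_\alpha<K^{-2}$, the infimum is attained. This starting point is the one of \cite{LR}. The proof there, the only earlier one known to us, then lets $\alpha\to\infty$. It requires a blowup analysis, a pointwise upper bound obtained from a Green's function and Moser iteration, an expansion around a bubble based on its nondegeneracy, and, for $n=6$, a pointwise lower bound. We instead keep $\alpha$ fixed and bound it directly.

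In \emph{Section~\ref{secprelim}} we record that a minimizer $u$ with $\|u\|_p=1$ satisfies a Poincar\'e inequality for the measure $d\nu=|u|^p\dvg$.

In \emph{Section~\ref{secbalance}} we apply it to the components of an inverse stereographic projection $\Phi$, whose center $a\in M$ and scale $\mu>0$ are chosen so that $\int\Phi\dnu=0$. Up to an error, this gives $\ell_\alpha\le\int Vu^2$, where $V=\frac{n-2}4|\nabla\Phi|^2$. What remains is to compare two \emph{quadratic} forms, $\int Vu^2$ and $Q(u)$.

In \emph{Section~\ref{secpointwise}} we write down a vector field $X$ for which $Q(u)-\int Vu^2$ equals $\int|\nabla u+uX|^2$, up to an error $O(\int\rho u^2)$. Here $\rho\approx\mu^2+\dist(\cdot,a)^2$.

In \emph{Section~\ref{secproof}} we bound both errors by $C\|u\|_q\|\rho u\|_p$, and control $\|\rho u\|_p$ by means of the square. This yields $\alpha\le C$.

Testing the second variation with balanced coordinate functions is the argument by which Frank and Lieb~\cite{FL} proved the sharp Sobolev inequality on the sphere; see also Case~\cite{Ca}. Balancing goes back to Hersch~\cite{Her}, and to Li and Yau~\cite{LY} for general manifolds. Finding the balanced position by minimizing a logarithmic potential is an idea of Douady and Earle~\cite{DE}; see also Laugesen~\cite{La}. Completing a square with a vector field is the classical method for Hardy inequalities. Our contribution is to make the Frank--Lieb argument work on an arbitrary manifold, where $\Phi$ is not conformal, with errors small enough to give \eqref{main}.

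\paragraph{Notation}
We write $\|\cdot\|_\beta$ for the norm of $L^\beta(M,g)$, and $B_\delta(a)$ for geodesic balls. The letter $C$, and the constants implied by $O(\cdot)$, depend only on $(M,g)$. Repeated indices are summed. By H\"older's inequality,
\begin{equation}\label{holder}
\intM|vw|\dvg\le\|v\|_q\|w\|_p .
\end{equation}

\section{Preliminaries}\label{secprelim}

Both facts in this section are standard; the first is proved as in \cite{BN}. We use the Brezis--Lieb lemma \cite{BL}: if $u_j$ is bounded in $L^p$ and $u_j\to u$ a.e., then $\|u_j\|_p^p-\|u_j-u\|_p^p\to\|u\|_p^p$.

\begin{Proposition}[Existence of a minimizer]\label{propexist}
There is $\alpha_0=\alpha_0(M,g)>0$ such that $\ell_\alpha\ge1/(2K^2+2)$ for all $\alpha\ge\alpha_0$. If $\alpha\ge\alpha_0$ and $\ell_\alpha<K^{-2}$, then $\ell_\alpha$ is attained.
\end{Proposition}

\begin{proof}
By \eqref{aubin} with $\eps=1$ and by \eqref{holder}, every $v\in H^1(M)$ satisfies
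\[
\|v\|_p^2\le(K^2+1)Q(v)+C\|v\|_q\|v\|_p\le(K^2+1)Q(v)+C\|v\|_q^2+\tfrac12\|v\|_p^2 .
\]
This proves the first claim.

Let $u_j$ be a minimizing sequence with $\|u_j\|_p=1$. It is bounded in $H^1(M)$, so we may assume that $u_j\to u$ weakly in $H^1$, strongly in $L^2$ and in $L^q$, and a.e. Set $w_j=u_j-u$. The Brezis--Lieb lemma and $p>2$ give $1\le\|u\|_p^2+\|w_j\|_p^2+o(1)$. Hence, using \eqref{aubin} in the last step,
\begin{align*}
\|\nabla w_j\|_2^2&=\ell_\alpha-Q(u)-\alpha\|u\|_q^2+o(1)\le\ell_\alpha\big(1-\|u\|_p^2\big)+o(1)\\
&\le\ell_\alpha\|w_j\|_p^2+o(1)\le\ell_\alpha(K^2+\eps)\|\nabla w_j\|_2^2+o(1).
\end{align*}
Choosing $\eps$ with $\ell_\alpha(K^2+\eps)<1$, we see that $u_j\to u$ in $H^1(M)$. Thus $u$ is a minimizer.
\end{proof}

For the rest of the paper we fix $\alpha\ge\alpha_0$ such that $\ell:=\ell_\alpha<K^{-2}$, together with a minimizer $u$ normalized by $\|u\|_p=1$. Thus
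\begin{equation}\label{setting}
C^{-1}\le\ell=Q(u)+\alpha\|u\|_q^2\le C,
\end{equation}
and $d\nu=|u|^p\dvg$ is a probability measure. Our goal is to prove that $\alpha\le C$.

\begin{Proposition}[Second variation]\label{proppoincare}
If $\varphi\in C^\infty(M)$ and $\intM\varphi\dnu=0$, then
\begin{equation}\label{poincare}
\ell\intM\varphi^2\dnu\le\frac{n-2}4\intM|\nabla\varphi|^2u^2\dvg .
\end{equation}
\end{Proposition}

\begin{proof}
Let $f\in C^\infty(M)$. The quotient defining $\ell$, evaluated at $(1+tf^2)u$, is a smooth function of $t$ near $0$ and has a minimum at $t=0$. Therefore
\[
\intM\big\{\langle\nabla u,\nabla(f^2u)\rangle+c(n)R_gf^2u^2\big\}\dvg
+\alpha\|u\|_q^{2-q}\intM f^2|u|^q\dvg=\ell\intM f^2\dnu .
\]
The first integral equals $Q(fu)-\intM|\nabla f|^2u^2\dvg$. Since $q<2$, H\"older's inequality shows that the second term is at least $\alpha\|fu\|_q^2$. By the definition of $\ell$, it follows that
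\[
\ell\Big(\intM|f|^p\dnu\Big)^{2/p}\le Q(fu)+\alpha\|fu\|_q^2\le\intM|\nabla f|^2u^2\dvg+\ell\intM f^2\dnu .
\]
Take $f=1+t\varphi$. The left hand side is $\ell+\ell(p-1)t^2\intM\varphi^2\dnu+o(t^2)$. Comparing the terms of order $t^2$ gives \eqref{poincare}, because $p-2=4/(n-2)$.
\end{proof}

\section{Upper bound for $\ell$}\label{secbalance}

Fix $\delta>0$ smaller than half the injectivity radius. Fix also a smooth function $s$ on $M\times M$ such that
\[
s(x,a)=\dist(x,a)^2\quad\text{if }\dist(x,a)\le\delta,\qquad s(x,a)\ge\delta^2\quad\text{otherwise.}
\]
Given $a\in M$ and $\mu>0$, we identify $T_aM$ isometrically with $\R^n$ and define the following smooth functions of $x\in M$:
\[
y=-\tfrac12\nabla_as(x,a),\qquad\rho=\mu^2+s(x,a),\qquad
\Phi=\frac{\big(2\mu y,\ \mu^2-s(x,a)\big)}{\rho}\in\R^{n+1},
\]
\[
V=\frac{n-2}4|\nabla\Phi|^2=\frac{n-2}4\sum_{i=1}^{n+1}|\nabla\Phi_i|^2 .
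\]
On $B_\delta(a)$ we have $y=\exp_a^{-1}x$ and $s=|y|^2$. So there the $y_i$ are normal coordinates, and $\Phi$ is the inverse stereographic projection of $y/\mu$. Since $|\Phi|^2=1+4\mu^2(|y|^2-s)/\rho^2$ everywhere,
\begin{equation}\label{length}
|\Phi|^2=1\quad\text{on }B_\delta(a),\qquad|\Phi|^2\ge1-4\delta^{-2}\mu^2\quad\text{on }M\setminus B_\delta(a).
\end{equation}

\begin{Proposition}[Upper bound for $\ell$]\label{propupper}
There are $a\in M$ and $0<\mu\le C$ such that
\begin{equation}\label{upper}
\ell\le\intM Vu^2\dvg+C\|u\|_q\|\rho u\|_p .
\end{equation}
\end{Proposition}

The center and the scale are provided by the next lemma.

\begin{Lemma}[Balancing]\label{lembalance}
There are $a\in M$ and $\mu>0$ such that
\[
\intM\Phi\dnu=0\qquad\text{and}\qquad\mu^2\le C\|u\|_q .
\]
\end{Lemma}

\begin{proof}
Consider the smooth function
\[
F(a,\mu)=\intM\log\Big(\mu+\frac{s(x,a)}\mu\Big)\dnu(x),\qquad(a,\mu)\in M\times(0,\infty).
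\]
As $\nu$ is absolutely continuous, there is $\eps>0$ (depending on $u$) such that $\nu\{s(\cdot,a)\ge\eps\}\ge2/3$ for all $a$. Hence
\[
F(a,\mu)\ge\log\mu+\tfrac23\log\big(1+\eps\mu^{-2}\big),
\]
which tends to $+\infty$ both as $\mu\to0$ and as $\mu\to\infty$. So $F$ attains its minimum at some $(a,\mu)$, and at that point
\[
0=\big(-\mu\nabla_aF,\ \mu\,\de_\mu F\big)=\intM\Phi\dnu .
\]

To estimate $\mu$, define $\sigma>0$ by $\sigma^2=\iint s(x,b)\dnu(x)\dnu(b)$. Minimality and Jensen's inequality give
\[
\log\mu\le F(a,\mu)\le\intM F(b,\sigma)\dnu(b)\le\log(2\sigma).
\]
Fix a smooth embedding $\iota$ of $M$ in a Euclidean space, so that $s(x,b)\le C|\iota(x)-\iota(b)|^2$, and let $\bar\iota=\intM\iota\dnu$. We apply \eqref{poincare} to the components of $\iota-\bar\iota$. In view of \eqref{setting} and \eqref{holder}, we obtain
\[
\mu^2\le4\sigma^2\le C\intM|\iota-\bar\iota|^2\dnu\le C\intM u^2\dvg\le C\|u\|_q .\qedhere
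\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propupper}]
Take $a$ and $\mu$ from Lemma~\ref{lembalance}. Then $\mu\le C$, since $\|u\|_q\le C\|u\|_p=C$. Summing \eqref{poincare} over the components of $\Phi$ gives $\ell\intM|\Phi|^2\dnu\le\intM Vu^2\dvg$. By \eqref{length} and \eqref{setting}, it follows that
\[
\ell\le\intM Vu^2\dvg+C\mu^2\,\nu\big(M\setminus B_\delta(a)\big).
\]
Now $\mu^2\le C\|u\|_q$. Moreover, since $\nu$ is a probability measure and $\rho\ge\delta^2$ outside $B_\delta(a)$,
\[
\nu\big(M\setminus B_\delta(a)\big)\le\nu\big(M\setminus B_\delta(a)\big)^{1/p}\le\delta^{-2}\|\rho u\|_p .\qedhere
\]
\end{proof}

\section{Pointwise estimate}\label{secpointwise}

From now on $a$ and $\mu$ are those of Proposition~\ref{propupper}. Because $\mu\le C$, we have
\begin{equation}\label{rho}
\rho\le C,\qquad|\nabla\rho|\le C\rho^{1/2}\qquad\text{on }M.
\end{equation}
In flat space, the field $Z=\frac{n-2}2\nabla\log\rho$ solves $\dive Z-|Z|^2=V$ exactly. We now correct it for the curvature. This is the only place where the value of $c(n)$ matters.

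\begin{Proposition}[Pointwise estimate]\label{propfield}
There is a smooth vector field $X$ on $M$ such that
\begin{equation}\label{field}
|X|\le C\rho^{-1/2},\qquad\dive X-|X|^2=V-c(n)R_g+O(\rho).
\end{equation}
\end{Proposition}

\begin{proof}
We work first on $B_\delta(a)$, in the normal coordinates $y$. Write
\[
r=|y|,\qquad\rho=\mu^2+r^2,\qquad g^{ij}=\delta_{ij}+k_{ij},\qquad\tau=k_{ii}.
\]
Uniformly in $a$, we have $k=O(r^2)$, $\de k=O(r)$ and $\de^2k=O(1)$. The coordinate formulas for the volume element and for the scalar curvature therefore reduce to
\begin{align}
\de_i\log\sqrt{\det g}&=-\tfrac12g_{jl}\de_ig^{jl}=-\tfrac12\de_i\tau+O(r^3),\label{volume}\\
R_g&=\de_i\de_jg_{ij}-\de_i\de_ig_{jj}+O(r^2)=\de_i(\de_i\tau-\de_jk_{ij})+O(r^2).\label{scalar}
\end{align}
The Gauss lemma says that $y_ik_{ij}=0$. Taking the divergence of this identity, we find
\begin{equation}\label{gauss}
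y_i\de_jk_{ij}=-\tau .
\end{equation}
Stereographic projection is conformal for the Euclidean metric: $\de_i\Phi\cdot\de_j\Phi=4\mu^2\rho^{-2}\delta_{ij}$. Hence
\begin{equation}\label{potential}
V=\frac{(n-2)\mu^2(n+\tau)}{\rho^2}.
\end{equation}

Let $Z=\frac{n-2}2\nabla\log\rho$ on $M$. By the Gauss lemma, on $B_\delta(a)$ we have $Z=(n-2)\rho^{-1}y_i\de_i$, and $\langle Z,W\rangle=(n-2)\rho^{-1}y_iW^i$ for every vector field $W=W^i\de_i$. Using \eqref{volume} and then \eqref{potential}, we get
\begin{equation}\label{Zeq}
\dive Z-|Z|^2=\frac{n(n-2)\mu^2}{\rho^2}-\frac{n-2}{2\rho}\,y_i\de_i\tau+O(r^2)=V-E+O(r^2),
\end{equation}
where
\[
E=\frac{n-2}{2\rho}\Big(y_i\de_i\tau+\frac{2\mu^2\tau}\rho\Big).
\]

Next define $Y=Y^i\de_i$ on $B_\delta(a)$ by
\[
Y^i=c(n)\Big(\de_i\tau-\de_jk_{ij}-\frac{2\tau y_i}\rho\Big).
\]
Then $|Y|\le Cr$. From \eqref{volume}, \eqref{scalar} and \eqref{gauss},
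\begin{align*}
\dive Y&=c(n)R_g-\frac{2c(n)}\rho\Big(y_i\de_i\tau+n\tau-\frac{2r^2\tau}\rho\Big)+O(r^2),\\
2\langle Z,Y\rangle&=\frac{2(n-2)c(n)}\rho\Big(y_i\de_i\tau+\tau-\frac{2r^2\tau}\rho\Big).
\end{align*}
Since $1-r^2/\rho=\mu^2/\rho$ and $2(n-1)c(n)=(n-2)/2$, the difference is
\begin{equation}\label{Yeq}
\begin{split}
\dive Y-2\langle Z,Y\rangle
&=c(n)R_g-\frac{2(n-1)c(n)}\rho\Big(y_i\de_i\tau+\frac{2\mu^2\tau}\rho\Big)+O(r^2)\\
&=c(n)R_g-E+O(r^2).
\end{split}
\end{equation}
We subtract \eqref{Yeq} from \eqref{Zeq}. The term $E$ cancels, and $|Y|^2=O(r^2)$, so
\[
\dive(Z-Y)-|Z-Y|^2=V-c(n)R_g+O(r^2)\qquad\text{on }B_\delta(a).
\]

Finally, let $X=Z-\eta Y$, where $\eta\in C_c^\infty(B_\delta(a))$ satisfies $0\le\eta\le1$, $|\nabla\eta|\le C$, and $\eta=1$ on $B_{\delta/2}(a)$. The bound on $|X|$ follows from \eqref{rho}. The second assertion in \eqref{field} has just been proved on $B_{\delta/2}(a)$, since $r^2\le\rho$. Outside this ball it is trivial: there $\rho\ge\delta^2/4$, so that $X$, $\dive X$, $V$ and $R_g$ are all bounded by $C$.
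\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{secproof}

With $X$ as in Proposition~\ref{propfield}, set
\[
D=\intM|\nabla u+uX|^2\dvg=\intM\big\{|\nabla u|^2-\big(\dive X-|X|^2\big)u^2\big\}\dvg .
\]
The integration by parts is legitimate because $u^2\in W^{1,1}(M)$ and $X$ is smooth. By \eqref{holder},
\begin{equation}\label{moment}
\intM\rho u^2\dvg\le\|u\|_q\|\rho u\|_p .
\end{equation}
Hence \eqref{field} implies
\[
D+\intM Vu^2\dvg\le Q(u)+C\|u\|_q\|\rho u\|_p .
\]
We add this to \eqref{upper} and recall that $\ell=Q(u)+\alpha\|u\|_q^2$. Both $Q(u)$ and $\intM Vu^2\dvg$ cancel, leaving
\begin{equation}\label{key}
\alpha\|u\|_q^2+D\le C\|u\|_q\|\rho u\|_p .
\end{equation}

It remains to estimate $\|\rho u\|_p$. We have
\[
\nabla(\rho u)=\rho\,(\nabla u+uX)+u\,(\nabla\rho-\rho X),
\]
where $\rho\le C$ and $|\nabla\rho-\rho X|\le C\rho^{1/2}$ by \eqref{rho} and \eqref{field}. We apply \eqref{aubin} with $\eps=1$ to $\rho u$, and then use \eqref{moment} and \eqref{key}:
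\[
\|\rho u\|_p^2\le C\Big(D+\intM\rho u^2\dvg\Big)\le C\|u\|_q\|\rho u\|_p .
\]
Thus $\|\rho u\|_p\le C\|u\|_q$, and \eqref{key} gives $\alpha\|u\|_q^2\le C\|u\|_q^2$. Since $u\ne0$, we conclude that $\alpha\le C$.

We have shown that every $\alpha\ge\alpha_0$ with $\ell_\alpha<K^{-2}$ is bounded by a constant depending only on $(M,g)$. Any $\alpha$ exceeding both this constant and $\alpha_0$ therefore satisfies $\ell_\alpha\ge K^{-2}$. This is \eqref{main} with $A=K^2\alpha$.\qed

\end{document}
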